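\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\relstr}[1]{\mathbb{#1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}{Lemma}

\title{Loop conditions with primitive relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Ol\v s\'ak proved that a strongly connected digraph of algebraic
  length one compatible with a Siggers operation has a loop, even when
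  the algebra is infinite. We extend this theorem to relations of
  every arity. In particular, any finitely many connected
  non-bipartite regular graphs on the same finite set generate a
  common loop. We also prove that a variety has a Siggers term if and
  only if it has terms of all arities that are symmetric up to every
  tolerance connecting their arguments.
\end{abstract}

\section{Introduction}

When must a relation compatible with an algebra contain a \emph{loop},
that is, a constant tuple? For finite Taylor algebras there are
answers in arbitrarily large arities. L.~Barto and
M.~Kozik~\cite{BK} found loops in cyclically symmetric relations of
large prime arity, and A.~Mottet, T.~Nagy, M.~Pinsker and
M.~Wrona~\cite{MNPW} found them in linked cyclically symmetric
relations. Both proofs depend on finiteness.

For general algebras, the binary case was settled by M.~Ol\v s\'ak. A
variety is \emph{loop-producing} if it satisfies an identity
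$t(x_1,\ldots,x_n)=t(y_1,\ldots,y_n)$ in which $x_i$ and $y_i$ are
different variables for every $i$. By~\cite{OlsakLoop}, this is
equivalent to having a 6-ary Siggers term~\cite{Siggers}.

\begin{theorem}[{\cite[Theorem 3.1]{OlsakStrong}}]
  \label{olsak-thm}
  Let $(x_1,y_1),\ldots,(x_n,y_n)$ be the edges of a finite strongly
  connected digraph of algebraic length 1. Every loop-producing
  variety has a term $t$ with $t(x_1,\ldots,x_n)=t(y_1,\ldots,y_n)$.
  Hence every compatible digraph containing these edges has a loop.
\end{theorem}

Less is known in higher arities. Ol\v s\'ak's weakest idempotent
equations~\cite{OlsakWeakest} give a loop in one particular ternary
relation. P.~Gillibert, J.~Jonu\v sas and M.~Pinsker~\cite{GJP} showed
that every arity has a weakest non-trivial loop condition, given by
all the non-constant tuples over a finite set. We know of no earlier
structural criterion that extends Theorem~\ref{olsak-thm} beyond
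digraphs.

This paper provides one. Let $R\subseteq V^m$ be a finite non-empty
relation, where $m\geq2$ and $V$ is the set of all entries of its
tuples.
\begin{itemize}
\item $R$ is \emph{balanced} if it is the support of a probability
  distribution whose $m$ marginals coincide.
\item $R$ is \emph{linked at $i$} if we get a connected graph on $V$
  by joining $r_i$ with $r'_i$ whenever $r,r'\in R$ agree outside the
  position $i$.
\end{itemize}
Our criterion is called \emph{primitivity}
(Definition~\ref{def-primitive}), and it can be tested in polynomial
time. Every balanced relation that is linked at all positions but at
most one is primitive. The primitive binary relations are exactly the
digraphs of Theorem~\ref{olsak-thm}.

\begin{theorem}
  \label{intro-thm}
  The following are equivalent for a variety $\var V$.
  \begin{enumerate}[(i)]
  \item $\var V$ is loop-producing.
  \item If a relation of any arity is compatible with
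    $\alg A\in\var V$ and contains a primitive relation, then it has a
    loop.
  \item For every $n$ there is an $n$-ary term $u$ with the following
    property. If $P$ is a tolerance of $\alg A\in\var V$ and
    $a_1,\ldots,a_n$ induce a connected subgraph of $P$, then the
    elements $u(a_{\pi(1)},\ldots,a_{\pi(n)})$, where $\pi$ ranges
    over all permutations, are pairwise $P$-related.
  \end{enumerate}
\end{theorem}

Neither finiteness nor idempotency is assumed, and the relations need
not have any symmetry. Theorem~\ref{olsak-thm} is the binary case of
(i)$\Rightarrow$(ii), and our proof uses it as a tool.

For arities above two, our criterion is sufficient but not necessary,
and we do not obtain a full characterization. We do show that the most
natural candidate for one is false.

\subsection{Outline}

Section~\ref{preliminaries} introduces primitive relations and their
periodic models. Theorem~\ref{intro-thm} is proved in
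Section~\ref{main-proof}. Section~\ref{examples} applies it to common
loops and to constraint satisfaction. Section~\ref{no-primitivity}
collects counterexamples concerning relations that are not primitive.

\section{Preliminaries}
\label{preliminaries}

\subsection{Algebras, loop conditions}

An $m$-ary relation is \emph{compatible} with $\alg A$ if it is a
subuniverse of $\alg A^m$. A \emph{tolerance} is a compatible
reflexive symmetric binary relation. We write $\alg F(Y)$ for the free
algebra over $Y$ in the variety at hand. The group $\Sym(Y)$ acts on
it by automorphisms.

Variables of terms may be indexed by any finite sets. If $s,t$ have
index sets $J,I$, then $s*t$ is the term with index set $J\times I$
given by $(s*t)(b)=s\bigl((t(b_x))_{x\in J}\bigr)$. The $I$-tuples
$b_x$ are the \emph{blocks} of $b$.

The \emph{$R$ loop condition} of a finite $m$-ary relation $R$ asks for
a term $t$ with
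$$
t\bigl((r_1)_{r\in R}\bigr)=t\bigl((r_2)_{r\in R}\bigr)=\cdots
=t\bigl((r_m)_{r\in R}\bigr),
$$
where the entries of $R$ are read as variables. A variety satisfies it
if and only if every compatible relation containing a copy of $R$ has
a loop. For one direction, apply $t$ to the tuples of $R$. For the
other, consider the relation generated by $R$ on the free algebra.

\subsection{The tree of cells, primitive relations}

Fix $m\geq2$. Let $\Gamma$ be the free group on
$\alpha_2,\ldots,\alpha_m$, and put $\alpha_1=1$. Elements of $\Gamma$
are called \emph{points}, and the tuples
$(\alpha_1\gamma,\ldots,\alpha_m\gamma)$ are called \emph{cells}. Every
point lies in $m$ cells, once at each position. The incidence graph of
points and cells is a tree, and right multiplications preserve it. The
\emph{distance} of two points is the number of cells on the path
between them.

The \emph{branch} $B_i(\gamma)$ consists of the points
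$\delta\neq\gamma$ such that the path from $\gamma$ to $\delta$ begins
with the cell having $\gamma$ at position $i$. We put $B_i=B_i(1)$, so
$B_i(\gamma)=B_i\gamma$.

For $H\subseteq A^m$, an \emph{$H$-labelling} is a mapping
$\Gamma\to A$ that sends every cell into $H$. Two labellings are
\emph{almost equal} on a set if they differ at only finitely many of
its points. For $m=2$, labellings are bi-infinite walks, and the two
branches are the future and the past.

\begin{definition}
  \label{def-primitive}
  Let $R\subseteq V^m$ be finite. Write $v\sim_i v'$ if there are
  $R$-labellings $\phi,\phi'$ with $\phi(1)=v$ and $\phi'(1)=v'$ that
  are almost equal on $B_i$, or almost equal on $\Gamma\setminus B_i$.
  The relation $R$ is \emph{primitive} if it is balanced and the graph
  $(V,\sim_i)$ is connected for all $i$ with at most one exception.
\end{definition}

\begin{proposition}
  \label{primitive-basic}
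  \begin{enumerate}[(i)]
  \item If $R$ is balanced and linked at $i$, then the edges of
    $\sim_i$ witnessed by labellings equal on $B_i$ already connect
    $V$.
  \item A finite digraph is primitive if and only if it is strongly
    connected and has algebraic length 1.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (i) In a balanced relation, every element occurs at every position.
  So a labelling of one cell extends to $\Gamma$, cell by cell. Two
  tuples that agree outside $i$, placed on the cell having $1$ at
  position $i$, can be extended in the same way on $B_i$.

  (ii) A digraph is balanced if and only if each edge lies on a
  directed cycle. In a strongly connected digraph of algebraic length
  1, any two vertices have walks of equal length to a common vertex,
  so $\sim_1$ and $\sim_2$ are full. Conversely, a primitive digraph
  is weakly connected and balanced, hence strongly connected. A
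  homomorphism to a directed cycle takes equal values on
  $\sim_i$-related vertices. It is therefore constant, and the cycle
  has length 1.
\end{proof}

Balancedness is a linear program. For a balanced $R$, the pairs
witnessed on $B_i$ form the least family of reflexive relations
$\rho_i$ such that $(r_i,r'_i)\in\rho_i$ whenever $r,r'\in R$ and
$(r_j,r'_j)\in\rho_l$ for all $j\neq i$ and $l\neq j$. Since $\sim_i$
equals $\rho_i\cup\bigcap_{l\neq i}\rho_l$, primitivity can be tested
in polynomial time.

\subsection{Models}

A \emph{model} of $H\subseteq A^m$ is a finite non-empty $\Gamma$-set
$Y$ with a mapping $c\colon Y\to A$ such that
$\phi_y(\gamma)=c(\gamma y)$ is an $H$-labelling for every $y\in Y$. We
call these labellings the \emph{sheets} of the model. A disjoint union
of two models is a model. The next construction is the usual way to get
periodic points on free groups, see~\cite{Bowen,Piantadosi}.

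\begin{proposition}
  \label{periodic}
  Let $R$ be balanced, $\phi$ an $R$-labelling and $N\geq1$. Some model
  of $R$ has a sheet that agrees with $\phi$ up to distance $N$ from
  $1$.
\end{proposition}
\begin{proof}
  Balancedness is expressed by rational linear constraints, so it is
  witnessed by positive integer weights $w(r)$ with a common marginal
  $\mu$. Let $Z$ contain $w(r)$ copies of each $r\in R$, and let $Y$
  contain $\mu(v)$ copies of each $v\in V$. After scaling the weights,
  we can map the cells and the points of the ball of radius $N$
  injectively to copies of their $\phi$-labels.

  Passing from a cell to its $i$-th point now defines a partial
  injection from $Z$ to $Y$ that sends copies of $r$ to copies of
  $r_i$. By balancedness, it extends to a bijection $\beta_i$ with the
  same property. Let $\alpha_i$ act on $Y$ as $\beta_i\beta_1^{-1}$.
  The image of the point $1$ has the required sheet.
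\end{proof}

Suppose that $H$ is compatible with $\alg A$ and $Y$ is a model of $H$.
Extend the action of $\Gamma$ to $\alg F(Y)$, and extend $c$ to a
homomorphism $\alg F(Y)\to\alg A$. Then every element of $\alg F(Y)$
has a sheet, and
\begin{equation}
  \label{sheet-eq}
  \phi_{t(y_1,\ldots,y_n)}=t(\phi_{y_1},\ldots,\phi_{y_n}).
\end{equation}
So every $\Sym(Y)$-orbit in $\alg F(Y)$ is again a model of $H$. We
say that it is \emph{derived} from $Y$.

\section{The proof of the loop lemma}
\label{main-proof}

Throughout this section, $\var V$ is a loop-producing variety, and all
algebras belong to it.

\begin{theorem}
  \label{main-thm}
  The variety $\var V$ satisfies the $R$ loop condition for every
  primitive relation $R$.
\end{theorem}

\begin{corollary}
  If $R$ is primitive and its projection to some two positions has no
  loop, then the $R$ loop condition is equivalent to the existence of
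  a Siggers term.
\end{corollary}
\begin{proof}
  The identity given by these two positions makes a variety
  loop-producing. The converse is Theorem~\ref{main-thm}.
\end{proof}

\subsection{Switches and robust assignments}

\begin{definition}
  Let $Y$ be a model of $H$ and $y,y'\in Y$. A \emph{switch} at $i$
  from $y$ to $y'$ is an $H$-labelling that is equal to $\phi_y$
  outside $B_i$ and almost equal to $\phi_{y'}$ on $B_i$. A \emph{weak
  switch} is defined in the same way, except that it need only be
  almost equal to $\phi_y$ outside $B_i$. The model \emph{has (weak)
  switches at $i$} if they exist for all $y,y'$.
\end{definition}

Let $T$ be a tree on a finite set $Y$. We write $\approx_T$ for the
tolerance of $\alg F(Y)$ generated by the edges of $T$. An
\emph{assignment} for a term $t$ with index set $I$ is an element of
$Y^I$. A \emph{walk} for $t$ is a finite sequence of assignments in
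which consecutive members differ in at most one place.

\begin{definition}
  An assignment $a$ for $t$ is \emph{$(k,T)$-robust} if
  $t(b)\approx_T t(b')$ whenever each of $b,b'$ differs from $a$ in at
  most $k$ places.

  A walk for $s*t$ \emph{follows} a walk $a^0,\ldots,a^l$ for $t$
  \emph{with error $C$} if every block of each of its members differs
  from some $a^j$ in at most $C$ places, where we can take $j=0$ for
  its first member and $j=l$ for its last member.
\end{definition}

Following is transitive, and the errors add up.

\subsection{Proof outline}

The proof consists of six lemmas, each depending only on the earlier
ones. In all of them, $H$ denotes a compatible relation of an
arbitrary arity $m\geq2$.

\begin{lemma}
  \label{lm-switch}
  If $H$ has a model with switches at every position, then $H$ has a
  loop.
\end{lemma}

\begin{lemma}
  \label{lm-clique}
  Let $G$ be a finite group of automorphisms of $\alg A$, and let $P$
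  be a $G$-invariant tolerance. If some orbit of $G$ lies in one
  connected component of $P$, then some orbit of $G$ is a clique of
  $P$.
\end{lemma}

\begin{lemma}
  \label{lm-robust}
  For every finite $Y$ and $k\geq1$ there is $C$ with the following
  property. For every term $t$ and tree $T$ on $Y$, there is a term $s$
  such that every walk for $t$ is followed with error $C$ by a walk of
  $(k,T)$-robust assignments for $s*t$.
\end{lemma}

\begin{lemma}
  \label{lm-symmetric}
  For every finite $Y$, some $\Sym(Y)$-orbit in $\alg F(Y)$ is a clique
  of $\approx_T$ for all trees $T$ on $Y$.
\end{lemma}

\begin{lemma}
  \label{lm-model}
  Let $R\subseteq H$ be balanced. Then $H$ has a model with weak
  switches at every $i$ for which $\sim_i$ is connected, and with
  switches at every $i$ at which $R$ is linked.
\end{lemma}

\begin{lemma}
  \label{lm-weak}
  If $H$ has a model with weak switches at all positions but at most
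  one, then it has a model with switches at every position.
\end{lemma}

Theorem~\ref{main-thm} follows by applying Lemmas~\ref{lm-model},
\ref{lm-weak} and~\ref{lm-switch} in this order. This gives
(i)$\Rightarrow$(ii) in Theorem~\ref{intro-thm}. For
(i)$\Rightarrow$(iii), let $u$ represent an element of the orbit from
Lemma~\ref{lm-symmetric} with $Y=\{1,\ldots,n\}$. The homomorphism
extending $j\mapsto a_j$ maps $\approx_T$ into $P$ for a suitable tree
$T$.

The two converse implications hold for simple reasons. Item (ii)
applies to the triangle, which gives a Siggers term. Item (iii) applies
to the tolerance generated by the 4-cycle on free generators $x_j$,
$j\in\Z_4$, and to the rotation by two. This gives a term $w$, with
variables indexed by $(j,\varepsilon)\in\Z_4\times\{-1,0,1\}$, such
that
$w\bigl((x_{j+2})_{j,\varepsilon}\bigr)
=w\bigl((x_{j+\varepsilon})_{j,\varepsilon}\bigr)$.

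Three of the lemmas have short proofs, and we give them here.

\begin{proof}[Proof of Lemma~\ref{lm-clique}]
  Join the elements of the given orbit by finitely many paths. Their
  $G$-images form a finite connected $G$-invariant set $Y$. We may
  assume that $G=\{g_1=1,g_2,\ldots,g_m\}$ with $m\geq2$. The relation
  $$
  H=\{(a_1,\ldots,a_m):(g_la_1,a_l)\in P\text{ for all }l\}
  $$
  is compatible. With $\alpha_l$ acting as $g_l$ and $c$ the inclusion,
  $Y$ is its model.

  Given $y,y'\in Y$, take a $P$-path $y=y_0,y_1,\ldots$ in $Y$ that is
  eventually constant with value $y'$. Label a point $\gamma\in B_i$ at
  distance $j$ from $1$ by $\gamma y_j$, and every other point $\gamma$
  by $\gamma y$. The indices used in one cell differ by at most one, so
  this is a switch at $i$. Lemma~\ref{lm-switch} gives an element $u$
  with $(gu,u)\in P$ for all $g\in G$. Its orbit is a clique.
\end{proof}

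\begin{proof}[Proof of Lemma~\ref{lm-symmetric}]
  If a walk consists of $(k+C,T)$-robust assignments, then any walk
  following it with error $C$ consists of $(k,T)$-robust assignments,
  as we see by comparing block by block. Therefore
  Lemma~\ref{lm-robust} holds for all trees on $Y$ simultaneously.
  Indeed, let $C$ be its constant for $k$. By induction, treat all
  trees but one with $k+C$ in place of $k$, and then treat the last
  tree with $k$. The total error depends only on $Y$ and $k$.

  Let $C$ now be this total error for $k=1$. Applying the simultaneous
  version with $k=C$ to any walk, we get a term $t$ and an assignment
  $a$ that is $(C,T)$-robust for all $T$. Every $g\in\Sym(Y)$ permutes
  the trees, so $ga$ has the same property. Take the term $s$ provided
  for $t$ and $k=1$, and put
  $$
  v=s(t(a),\ldots,t(a)),\qquad P=\bigcap_T{\approx_T}.
  $$
  The tolerance $P$ is $\Sym(Y)$-invariant.

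  Choose a walk from $a$ to $ga$. Let $b^0,\ldots,b^l$ follow it with
  error $C$, with all members $(1,T)$-robust for all $T$. Their values
  under $s*t$ form a $P$-path. Every block of $b^0$ differs from $a$ in
  at most $C$ places, so the first value is $P$-related to $v$.
  Similarly, the last value is $P$-related to $gv$. Thus the orbit of
  $v$ lies in one component of $P$, and Lemma~\ref{lm-clique} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-model}]
  For every edge of every $\sim_i$, choose a witnessing pair of
  labellings, almost equal on $B_i$ if possible. Take $N$ so large that
  each pair agrees at distance $N$ from $1$ on the relevant side. By
  Proposition~\ref{periodic}, one model $Y$ of $R$ has sheets that
  reproduce all these labellings up to distance $N$.

  If $c(y)=c(y')$, we get a switch by joining $\phi_y$ and $\phi_{y'}$
  at the point $1$. If the two sheets agree at distance $N$ in $B_i$,
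  we get a switch by joining them at those points. If they agree at
  distance $N$ outside $B_i$, we get a weak switch in the same way.
  Hence, when $\sim_i$ is connected, the pairs having weak switches at
  $i$ in both directions contain a spanning tree of $Y$. When $R$ is
  linked at $i$, the same holds for switches by
  Proposition~\ref{primitive-basic}.

  By~\eqref{sheet-eq}, the pairs having a switch at $i$ form a
  subuniverse of $\alg F(Y)^2$, and so do the pairs having a weak
  switch. So the derived model given by Lemma~\ref{lm-symmetric} has
  all the required properties.
\end{proof}

\subsection{Proof of Lemma~\ref{lm-switch}}

We build a space with an action of $\Gamma$ over which we can average
by Theorem~\ref{olsak-thm}. We label it by sheets, with errors
confined to small distant clusters, and then repair the errors by
switches.

A \emph{tower} is a $\Gamma$-space obtained from the one-point space by
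finitely many \emph{extensions} of the following kind. Given $X$, take
a finite strongly connected digraph $\relstr G$ of algebraic length 1.
Let $\Omega$ be the space of its bi-infinite walks, with the product
topology and the shift $(\sigma\omega)_j=\omega_{j+1}$. Take locally
constant functions $v_2,\ldots,v_m\colon X\to\Z$, put $v_1=0$, and let
$\Gamma$ act on $X\times\Omega$ by
$$
\alpha_i(x,\omega)=(\alpha_ix,\sigma^{v_i(x)}\omega).
$$
Towers are compact and zero-dimensional, and $\Gamma$ acts on them by
homeomorphisms. An \emph{$H$-coloring} of $X$ is a locally constant
mapping $f\colon X\to A$ such that
$(f(\alpha_1x),\ldots,f(\alpha_mx))\in H$ for all $x$.

\begin{claim}
  \label{cl-average}
  If some tower has an $H$-coloring, then $H$ has a loop.
\end{claim}
\begin{proof}
  A coloring of the one-point space is a loop. So it suffices to turn
  a coloring $f$ of an extension $X\times\Omega$ into a coloring of
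  $X$. Let $b$ bound all $|v_i|$. By compactness, there is $N\geq1$
  such that for $|j|\leq b$, the value $f(x,\sigma^j\omega)$ depends
  only on $x$ and $\omega_{-N},\ldots,\omega_{N-1}$.

  Consider the digraph whose vertices are the walks in $\relstr G$ on
  $2N$ vertices, and in which every walk on $2N+1$ vertices is an edge
  from its prefix to its suffix. It is strongly connected and has
  closed walks of the same lengths as $\relstr G$. Let $t$ be its term
  from Theorem~\ref{olsak-thm}. If $h\colon\Omega\to A$ depends only on
  $\omega_{-N},\ldots,\omega_N$, let $t[h]$ be the result of applying
  $t$ to the values of $h$ on all walks on $2N+1$ vertices. The identity
  for $t$ says that $t[h]=t[h\circ\sigma]$ whenever $h$ does not depend
  on $\omega_N$.

  Therefore $\bar f(x)=t[\omega\mapsto f(x,\sigma^j\omega)]$ is the
  same for all $|j|\leq b$. This function is locally constant. The
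  tuple $(\bar f(\alpha_ix))_i$ results from applying $t$ to tuples of
  the form $(f(\alpha_ix,\sigma^{v_i(x)}\omega))_i$, so it lies in $H$.
\end{proof}

Let $|\gamma|$ denote the length of the reduced word $\gamma$. A tower
is \emph{$L$-separated} if it has a finite partition into clopen
\emph{classes} such that $x$ and $\gamma x$ are in different classes
whenever $0<|\gamma|\leq L$. By compactness, it is enough that these
$\gamma$ have no fixed points. An extension inherits the partition.

\begin{claim}
  \label{cl-separated}
  For every $L$ there is an $L$-separated tower.
\end{claim}
\begin{proof}
  The one-point space is $0$-separated. Let $X$ be $(L-1)$-separated.
  For every class $U$ and every $i\geq2$, perform an extension in which
  $\relstr G$ is the undirected triangle, $v_i$ is the indicator of $U$,
  and the other $v_j$ vanish.

  Suppose that a word of length $L$ fixes a point of the resulting
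  tower. In $X$, it traces a closed path whose $L$ points lie in
  distinct classes. The first step goes from some $z$ to $\alpha_iz$,
  or back. Since the points are distinct and the word is reduced, no
  other step uses the pair $(z,i)$. So the word acts as $\sigma^{\pm1}$
  on the coordinate added for $i$ and the class of $z$. This shift has
  no fixed point, a contradiction.
\end{proof}

Let $Y$ be the given model, and put $G=\Sym(Y)$. In products with
elements of $G$, we identify elements of $\Gamma$ with their actions on
$Y$. A \emph{gauge} is a locally constant mapping $g\colon X\to G$. By
an \emph{edge} we now mean an edge $\{\gamma,\alpha_i\gamma\}$,
$i\geq2$, of the Cayley tree of $\Gamma$. The \emph{twist} at $x\in X$
of an edge oriented from $\gamma$ to $\gamma'$ is
$$
\tau=g(\gamma'x)^{-1}\,\gamma'\gamma^{-1}\,g(\gamma x).
$$
The edge is \emph{twisted} at $x$ if $\tau\neq1$. It is essential that
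$k$ in the next claim does not depend on $L$.

\begin{claim}
  \label{cl-thin}
  There is $k\geq2$ such that for every $L$ there is a $2L$-separated
  tower with a gauge for which, at every $x$, fewer than $k$ edges of
  the ball $\{\gamma:|\gamma|\leq L\}$ are twisted.
\end{claim}
\begin{proof}
  Let $\relstr G$ consist of two long directed cycles of coprime
  lengths sharing one vertex. Label its vertices by a mapping $w$ to
  $G$ so that, in each cycle, every pair from $G^2$ appears on an edge.
  Take $N$ such that every walk of length $N$ runs through a whole
  cycle, and put $k=|G|N^2$.

  We extend towers using $\relstr G$, always passing to the gauge
  $g(x)w(\omega_0)$. Think of $v_i(\gamma x)$ as a \emph{shift} on the
  edge from $\gamma$ to $\alpha_i\gamma$, with the opposite sign in the
  opposite direction. Let $a,a'$ be the sums of the shifts on the paths
  from $1$ to $\gamma,\gamma'$. A twist $\tau$ at $x$ then becomes
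  \begin{equation}
    \label{twist-eq}
    w(\omega_{a'})^{-1}\,\tau\,w(\omega_a)
  \end{equation}
  at $(x,\omega)$. In particular, an untwisted edge with shift zero
  stays untwisted.

  Start with a $2L$-separated tower and any gauge. We perform one
  extension for every class $U$ and every set $\Theta$ of $k$ edges of
  the ball. Orient the edges away from $1$. Consider a point $x\in U$
  of the current tower at which all of $\Theta$ is twisted. Some $N^2$
  of these edges have the same twist $\tau$. Among them, we find $N$
  edges forming either a chain or an antichain in the tree rooted at
  $1$. Choose them by a fixed rule depending only on the twists. Give
  them the shifts $1,1,\ldots,1$ in the case of a chain, and
  $1,2,\ldots,N$ in the case of an antichain. Set all unspecified values
  of the $v_i$ to zero. The points $\gamma x$ with $x\in U$ and
  $|\gamma|\leq L$ are distinct for distinct pairs $(\gamma,x)$, so
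  this defines locally constant functions $v_i$.

  By~\eqref{twist-eq}, the $j$-th chosen edge becomes untwisted if
  $w(\omega_j)=\tau w(\omega_{j-1})$ in the first case, and if
  $w(\omega_j)=\tau w(\omega_0)$ in the second. For every $\omega$, this
  happens for some $1\leq j\leq N$. So $\Theta$ now contains an
  untwisted edge at every point of $U$. Only twisted edges ever receive
  non-zero shifts, so later extensions preserve this property.
\end{proof}

Choose switches $\psi_{i,y,y'}$ and a number $D\geq1$ such that
$\psi_{i,y,y'}$ agrees with $\phi_{y'}$ at all points of $B_i$ at
distance at least $D$ from $1$. Apply Claim~\ref{cl-thin} with
$L=4k(2D+1)$. Order the classes of the resulting tower $X$ linearly,
and fix $y_0\in Y$.

Consider $x\in X$, and put $y_x(\gamma)=\gamma^{-1}g(\gamma x)y_0$. Call
a cell \emph{bad} if one of its $m-1$ edges is twisted at $x$. The
function $y_x$ is constant on every cell that is not bad. A set of
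cells is \emph{closed} if it contains the path between any two of its
points that are at distance at most $2D$. Let $K$ be the least closed
set containing all bad cells.

\begin{claim}
  \label{cl-cluster}
  Every component of $K$ has at most $k(2D+1)$ cells, and it is the
  closure of the bad cells it contains.
\end{claim}
\begin{proof}
  We use the merging argument of Aizenman and Lebowitz~\cite{AL}. Take
  finitely many bad cells, called seeds, and regard each as a cluster.
  While two clusters are at distance at most $2D$, merge them and add a
  shortest path between them. The union of the final clusters is the
  closure of the seeds.

  A cluster made from $q$ seeds has at most $q+2D(q-1)$ cells. The first
  cluster to reach $k$ seeds would have fewer than $2k$ of them. It
  would therefore lie in a translate of the ball $|\gamma|\leq L$,
  contrary to Claim~\ref{cl-thin}. So always $q<k$. The claim follows,
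  as $K$ is the directed union of the closures of finite sets of bad
  cells.
\end{proof}

For a component $S$ of $K$, the points $\gamma x$ with $\gamma$ in $S$
lie in distinct classes. Put $y_S=y_x(\gamma)$ for the $\gamma$ with
the least class. We define $\Phi_x\colon\Gamma\to A$ as follows.
\begin{enumerate}
\item On a component $S$, use $\phi_{y_S}$.
\item Suppose that $\gamma$ is a point of $S$ and $B_i(\gamma)$ is
  disjoint from $S$. For $\delta\in B_i$ at distance at most $D$ from
  $1$, put
  $\Phi_x(\delta\gamma)=\psi_{i,\gamma y_S,\gamma y_x(\gamma)}(\delta)$.
\item At every remaining point $\gamma$, put
  $\Phi_x(\gamma)=\phi_{y_x(\gamma)}(\gamma)$.
\end{enumerate}
Distinct components are at distance greater than $2D$, so $\Phi_x$ is
well defined. For the same reason, no cell between $\gamma$ and
$\delta\gamma$ in rule 2 is bad. Hence rules 2 and 3 give the same
value at distance exactly $D$ from $S$.

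It follows that $\Phi_x$ is an $H$-labelling. A cell of $K$ is labelled
by a sheet. Any other cell with a point at distance less than $D$ from
$K$ is labelled by one translated switch. Each remaining cell is not
bad and obeys rule 3, so it is labelled by a sheet.

By Claim~\ref{cl-cluster}, the value $\Phi_x(1)$ is determined by the
gauge and the class at $\gamma x$ for a fixed finite set of $\gamma$.
So $f(x)=\Phi_x(1)$ is locally constant. Replacing $x$ by $\delta x$
translates the bad cells and the classes, and
$y_{\delta x}(\gamma)=\delta y_x(\gamma\delta)$. Therefore
$\Phi_{\delta x}(\gamma)=\Phi_x(\gamma\delta)$. In particular
$f(\alpha_ix)=\Phi_x(\alpha_i)$, so $f$ is an $H$-coloring.
Claim~\ref{cl-average} gives a loop.

\subsection{Proof of Lemma~\ref{lm-robust}}

We first need a term in which any few variables can be matched with
variables of prescribed colors. For a term $s$ with index set $J$, call
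$E\subseteq J\times J$ a \emph{coupling} if the following holds for
every compatible binary relation $P$: whenever $(a_x,b_y)\in P$ for all
$(x,y)\in E$, then $(s(a),s(b))\in P$.

\begin{claim}
  \label{cl-coupling}
  For every $h\geq1$ and finite non-empty set $\Lambda$, there is a
  term $s$ with index set $J$ and a mapping $\chi\colon J\to\Lambda$
  with the following property. For all $W\subseteq J$ with $|W|\leq h$
  and all $\lambda,\lambda'\colon W\to\Lambda$, there is a coupling $E$
  such that for $(x,y)\in E$:
  \begin{itemize}
  \item if $x\in W$, then $y\notin W$ and $\chi(y)=\lambda(x)$,
  \item if $y\in W$, then $x\notin W$ and $\chi(x)=\lambda'(y)$.
  \end{itemize}
\end{claim}
\begin{proof}
  Let $p=6q+1$ be large. Apply Lemma~\ref{lm-clique} to the rotations
  of the free algebra on $x_j$, $j\in\Z_p$, and to the tolerance
  generated by the pairs $(x_j,x_{j+1})$. We get a $p$-ary term $f$ and,
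  for each $\rho\in\Z_p$, a term $w$ such that
  $$
  f\bigl((x_{j+\rho})_j\bigr)=w\bigl((x_j)_{j,\varepsilon}\bigr),\qquad
  f\bigl((x_j)_j\bigr)=w\bigl((x_{j+\varepsilon})_{j,\varepsilon}\bigr),
  $$
  where $\varepsilon$ ranges over $\{-1,0,1\}$. Substituting
  $x_j=a_{j-\rho}$ in the first identity and $x_j=b_j$ in the second
  shows that the pairs $(j,j+\rho+\varepsilon)$ form a coupling for $f$.

  Let $s=f*\cdots*f$ with $h$ factors, so $J=\Z_p^h$. For every $\rho$
  and every unit vector $e$, the pairs $(x,x+(\rho+\varepsilon)e)$ form
  a coupling $E_{e,\rho}$ for $s$. To see this, use the coupling for $f$
  at one level and compatibility at the others.

  Given $W$, there is a direction $e$ such that no two points of $W$
  differ only in that direction. This is Bondy's argument~\cite{Bondy}.
  Otherwise, one pair for each direction would give a graph with $h$
  edges on at most $h$ vertices. It would have a cycle, along which some
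  coordinate changes exactly once.

  The points $x\pm je$ with $x\in W$ and $1\leq j\leq3q$ are now
  distinct and lie outside $W$. For each $\rho\in\{2,5,\ldots,3q-1\}$,
  the requirements on $E_{e,\rho}$ prescribe $\chi$ on $6|W|$ of these
  points, and different $\rho$ use disjoint sets. For a uniformly random
  $\chi$, all these $\rho$ fail with probability at most
  $(1-|\Lambda|^{-6h})^q$. The number of triples $(W,\lambda,\lambda')$
  is bounded by a polynomial in $q$, so a suitable $\chi$ exists for
  large $q$.
\end{proof}

Put $n=|Y|$. For two assignments, let $d_1$ and $d_\infty$ denote the
sum and the maximum of the $T$-distances of corresponding entries. We
will gradually enlarge the changes that an assignment tolerates.

A \emph{track} for $t$ of \emph{radius} $d$ and \emph{strength} $M$ is a
sequence of pairs of assignments $(a^j,z^j)$, $0\leq j\leq l$, with
$l\geq1$, satisfying the following two conditions. We call the $z^j$
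\emph{centers}.
\begin{enumerate}[(a)]
\item We have $d_1(a^{j-1},a^j)\leq1$, $d_\infty(z^{j-1},z^j)\leq1$
  and $d_\infty(a^j,z^j)\leq d$.
\item We have $t(u)\approx_Tt(u')$ for all $u,u'\in K^{j-1}\cup K^j$,
  where
  $$
  K^j=\{u: d_\infty(u,z^j)\leq d,\ d_1(u,a^j)\leq M\}.
  $$
\end{enumerate}

\begin{claim}
  \label{cl-track}
  Let $k\geq1$ and $M=n(k+1)$. For every term $t$ there is a term $s$
  with the following property. For every track for $t$ of radius $d$
  and strength $M$, there is a track for $s*t$ of radius $d+1$ and
  strength $k$ whose first components follow $a^0,\ldots,a^l$ with error
  $M$.
\end{claim}
\begin{proof}
  Balls in $T$ are subtrees. So every $u\in K^j$ can be moved to $a^j$
  inside $K^j$ by steps of $d_1$-length one.

  We need one more observation. Suppose that
  \begin{equation}
    \label{near-eq}
    d_\infty(u,z^j)\leq d+1,\qquad d_1(u,a^j)\leq M+k+1.
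  \end{equation}
  Obtain $u^*$ by moving every entry of $u$ that differs from the
  corresponding entry of $a^j$ one step towards it. Then $u^*\in K^j$.
  Indeed, each entry enters, or stays in, the ball of radius $d$ around
  its center. Moreover, all distances in $T$ are less than $n$, so
  $$
  d_1(u^*,a^j)\leq(1-\tfrac1n)(n+1)(k+1)\leq M.
  $$

  Let $I$ be the index set of $t$. Take $s,J,\chi$ from
  Claim~\ref{cl-coupling} with $h=2k$ and $\Lambda=Y^I\times\Z_2$. Let
  $J_j$ be the set of $x\in J$ for which the second component of
  $\chi(x)$ is $j\bmod2$. Define assignments $b^j$ for $s*t$ by
  $$
  b^j_x=
  \begin{cases}
    u   & \text{if $\chi(x)=(u,j\bmod 2)$ and $u\in K^j$,}\\
    a^j & \text{otherwise.}
  \end{cases}
  $$
  An assignment is \emph{$j$-ready} if it agrees with $b^j$ on the
  blocks indexed by $J_j$.

  We pass from $b^{j-1}$ to $b^j$ in two phases. First we change the
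  blocks indexed by $J_j$, then those indexed by $J_{j-1}$. We use steps
  of $d_1$-length one and keep all blocks in $K^{j-1}\cup K^j$. The
  assignments of the first phase are $(j-1)$-ready, and we give them the
  center with all blocks equal to $z^{j-1}$. Those of the second phase
  are $j$-ready, and their center has all blocks equal to $z^j$. The
  assignment between the phases is ready for both indices, and we list
  it twice, once with each center. Concatenating these sequences, we get
  (a) with radius $d+1$, and we follow the given walk with error $M$.

  It remains to verify (b). Take two equal or consecutive members of
  the passage from $b^{j-1}$ to $b^j$. Let $b,b'$ be their assignments,
  and let their centers be made of $z^i,z^{i'}$, where
  $i,i'\in\{j-1,j\}$. By construction, both $b$ and $b'$ are $i$-ready
  and $i'$-ready. Let $u,u'$ be within $d_1$-distance $k$ of $b,b'$, and
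  within $d_\infty$-distance $d+1$ of the respective centers. The set
  $$
  W=\{x\in J:u_x\neq b_x\text{ or }u'_x\neq b'_x\}
  $$
  has at most $2k$ elements. Each $u_x$ satisfies~\eqref{near-eq} for
  the index $i$, and each $u'_x$ satisfies it for $i'$. This gives
  $(u_x)^*\in K^i$ and $(u'_x)^*\in K^{i'}$. Take the coupling $E$ for
  $W$ and
  $$
  \lambda(x)=((u_x)^*,\,i\bmod2),\qquad
  \lambda'(x)=((u'_x)^*,\,i'\bmod2).
  $$

  Let $(x,y)\in E$. If $x\in W$, then $u'_y=b'_y=(u_x)^*$, so
  corresponding entries of $u_x$ and $u'_y$ are equal or adjacent in
  $T$. The case $y\in W$ is symmetric. Otherwise, both blocks lie in
  $K^{j-1}\cup K^j$. In all cases $t(u_x)\approx_Tt(u'_y)$. Since $E$ is
  a coupling, $(s*t)(u)\approx_T(s*t)(u')$.
\end{proof}

To finish the proof of the lemma, put $k_n=nk$ and
$k_d=n(k_{d+1}+1)$ for $d=n-1,\ldots,0$. Refine the given walk to steps
of $d_1$-length at most one, repeating its member if it has only one.
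This costs error 1. With the centers $z^j=a^j$, we have a track of
radius $0$ and strength $k_0$.

After $n$ applications of Claim~\ref{cl-track}, we get a track of
radius $n$ and strength $nk$. Its centers impose no restriction, so its
assignments are $(k,T)$-robust. The terms used do not depend on the
walk. The error is $C=1+k_0+\cdots+k_{n-1}$, which depends only on $n$
and $k$.

\subsection{Proof of Lemma~\ref{lm-weak}}

Lemmas~\ref{lm-model} and~\ref{lm-switch} already prove
Theorem~\ref{main-thm} for balanced relations linked at every position.
We apply this special case first.

\begin{claim}
  \label{cl-or}
  Let $Y$ be finite and $Q=\{(x,y,z)\in Y^3:x=y\text{ or }x=z\}$. There
  is a $\Sym(Y)$-orbit $O$ in $\alg F(Y)$ such that $O^3$ lies in the
  relation generated by $Q$.
\end{claim}
\begin{proof}
  For $g,h\in\Sym(Y)$, put $Q_{g,h}=\{(x,y,z):(x,gy,hz)\in Q\}$. The
  uniform distribution on $Q$ has uniform marginals. The relation $Q$
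  is clearly linked at 2 and 3. It is linked at 1 because it contains
  both $(x,x,x')$ and $(x',x,x')$. These properties pass to each
  $Q_{g,h}$, and then to the Cartesian product of all of them.

  So the relations generated by the $Q_{g,h}$ on $\alg F(Y)$ have a
  common loop $u$. Thus every triple $(u,gu,hu)$ lies in the relation
  generated by $Q$. That relation is $\Sym(Y)$-invariant, so we can take
  the orbit of $u$ for $O$.
\end{proof}

Let $Y$ be the given model. Call a position \emph{good} if $Y$ has weak
switches at it. Choose these weak switches, and take $D$ such that they
deviate from the prescribed sheets only within distance $D$ of $1$.

Fix a position $i$. We cover all but finitely many points of $B_i$ by
finitely many disjoint \emph{regions}. For each $\gamma\in B_i$ at
distance $D+1$ from $1$, let $l$ be the position with
$1\in B_l(\gamma)$. If $l$ is good, take the region
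$\Gamma\setminus B_l(\gamma)$. Otherwise, take the regions
$B_j(\gamma)$ with $j\neq l$. In the latter case all these $j$ are
good.

Call a set $\mathcal S$ of regions \emph{switchable} in a model if, for
all its elements $y,y'$, there is an $H$-labelling that is
\begin{itemize}
\item equal to $\phi_y$ outside $B_i$,
\item almost equal to $\phi_{y'}$ on the regions in $\mathcal S$, and
\item almost equal to $\phi_y$ on the other regions.
\end{itemize}
Every single region is switchable in $Y$. For $B_j(\gamma)$, translate
to $\gamma$ the weak switch at $j$ from $\gamma y$ to $\gamma y'$. For
$\Gamma\setminus B_l(\gamma)$, translate the weak switch at $l$ from
$\gamma y'$ to $\gamma y$. The deviations are within distance $D$ of
$\gamma$, hence inside $B_i$.

By~\eqref{sheet-eq}, switchable sets remain switchable in derived
models. Now let $\mathcal S_1,\mathcal S_2$ be disjoint switchable sets
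in some model. Consider the triples $(y,y',y'')$ that admit a labelling
as above, but with $\phi_{y'}$ on $\mathcal S_1$ and $\phi_{y''}$ on
$\mathcal S_2$. On the free algebra over the model, these triples form
a compatible relation containing $Q$. So $\mathcal S_1\cup\mathcal S_2$
is switchable in the derived model from Claim~\ref{cl-or}.

We repeat this derivation finitely many times. In the resulting model,
the set of all regions is switchable for every $i$. That is, the model
has switches at every position.

\section{Example primitive relations}
\label{examples}

Cartesian products preserve linkedness at a position. They also
preserve balancedness, provided that all factors use the same marginal.
This allows us to find one loop in several relations at once.

\begin{theorem}
  \label{common-loop}
  Let $H_1,\ldots,H_q$ be digraphs compatible with an algebra $\alg A$
  in a loop-producing variety, and let $V\subseteq A$ be finite. If
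  each $H_j$ contains a connected non-bipartite regular undirected graph
  with vertex set $V$, then $H_1\cap\cdots\cap H_q$ has a loop.
\end{theorem}
\begin{proof}
  In a connected non-bipartite graph, any two vertices are joined by a
  walk of even length, so the graph is linked at both positions. By
  regularity, the uniform distribution on its edges has uniform
  marginals. Hence the product of the $q$ graphs is a primitive relation
  of arity $2q$ inside $H_1\times\cdots\times H_q$.
\end{proof}

The graphs in Theorem~\ref{common-loop} need not share any edge. The
same idea rounds fractional solutions of constraint satisfaction
instances. Below, linkedness at a position refers to the set of values
occurring at that position.

\begin{theorem}
  Consider finitely many constraints $(x_1,\ldots,x_m)\in H$, where the
  relations $H$ are compatible with an algebra $\alg A$ in a
  loop-producing variety. Suppose that each variable $x$ has a finitely
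  supported distribution $\mu_x$ on $A$, and that each constraint has a
  distribution on its relation
  \begin{itemize}
  \item whose marginals are $\mu_{x_1},\ldots,\mu_{x_m}$, and
  \item whose support is linked at every position.
  \end{itemize}
  Then the constraints have a common solution in $A$.
\end{theorem}
\begin{proof}
  We may take the distributions rational without changing their
  supports. Choose a finite set $Y$ and mappings $c_x\colon Y\to A$ that
  send the uniform distribution to $\mu_x$. Pull the support of each
  constraint back to $Y$, and spread each weight evenly over its
  preimages. The resulting relations are linked at every position and
  have uniform marginals. Their product is primitive, so they generate a
  common loop $u\in F(Y)$. Extend each $c_x$ to a homomorphism
  $\alg F(Y)\to\alg A$. Then $x\mapsto c_x(u)$ is a solution.
\end{proof}

\section{Without primitivity}
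\label{no-primitivity}

Some balancedness is unavoidable in Theorem~\ref{main-thm}. The algebra
$(\Q,\frac{x+y}2)$ generates a loop-producing variety, and its terms are
convex combinations. If it satisfies the $R$ loop condition, then the
tuples with positive coefficients form a balanced subrelation of $R$.

Connectivity of the binary projections cannot replace the graphs
$\sim_i$. The relation $x+y+z=1$ on $\Z_3$ is balanced and has full
binary projections. It has no loop, although it is compatible with the
Maltsev operation $x-y+z$. Recall that Maltsev varieties are
loop-producing, since a Maltsev term $p$ satisfies $p(y,x,x)=p(z,z,y)$.
Similarly, the relation $x+y=1$ in $\Z_2^3$ shows that we cannot allow
two exceptional positions.

On the other hand, primitivity is not necessary. Repeating a coordinate
of the triangle gives a ternary relation with an equivalent loop
condition, but with no primitive subrelation.

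There is a natural guess at a full characterization. A digraph loop
condition holds in all loop-producing varieties if and only if the
digraph has a balanced subdigraph whose loop condition holds in all
Maltsev varieties. Necessity is shown in~\cite{OlsakStrong}. For
sufficiency, a balanced digraph without a primitive component maps to
the graph of a permutation without fixed points, which is compatible
with the ternary discriminator. This characterization fails already in
arity three.

\begin{example}
  The relation
  $$
  R=\{(0,0,1),\ (0,1,1),\ (0,1,0),\ (x,x,0),\ (y,0,x),\ (1,y,y)\}
  $$
  on $\{0,1,x,y\}$ is balanced, and its loop condition holds in all
  Maltsev varieties. It fails in the loop-producing variety of
  commutative groupoids.
\end{example}
\begin{proof}
  The weights $1,1,1,2,2,2$ have equal marginals. A Maltsev term maps
  the first three tuples to $(0,0,0)$.

  Suppose that a commutative groupoid term satisfies the condition. View
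  it as a binary tree whose leaves $\ell$ are labelled by tuples
  $r(\ell)\in R$. The identities say that there are automorphisms $a,b$
  of the rooted tree such that $r_2(\ell)=r_1(a\ell)$ and
  $r_3(\ell)=r_1(b\ell)$. Let $X,Y,Z$ be the sets of leaves where $r_1$
  equals $x,y,1$ respectively. The last three tuples of $R$ give
  $$
  aX=X,\qquad bY=X,\qquad aZ=bZ=Y.
  $$
  So both $a$ and $bab^{-2}$ stabilize $X$. These two elements generate
  $\langle a,b\rangle$ modulo its commutator subgroup. The automorphisms
  of a finite rooted binary tree form a 2-group, so they generate all of
  $\langle a,b\rangle$. Hence $Y=b^{-1}X=X$. Since $X$ and $Y$ are
  disjoint, the sets $X,Y,Z$ are empty. Then every leaf is labelled by
  $(0,0,0)$, which is not in $R$.
\end{proof}

We leave the following open.

\begin{question}
  Is it decidable whether the loop condition of a given finite ternary
  relation holds in every loop-producing variety?
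\end{question}

\begin{thebibliography}{99}

\bibitem{AL}
M.~Aizenman and J.~L. Lebowitz.
Metastability effects in bootstrap percolation.
\emph{J. Phys. A} 21 (1988).

\bibitem{BK}
L.~Barto and M.~Kozik.
Absorbing subalgebras, cyclic terms, and the constraint satisfaction
problem.
\emph{Log. Methods Comput. Sci.} 8 (2012). arXiv:1201.0557.

\bibitem{Bondy}
J.~A. Bondy.
Induced subsets.
\emph{J. Combin. Theory Ser. B} 12 (1972).

\bibitem{Bowen}
L.~Bowen.
Periodicity and circle packings of the hyperbolic plane.
\emph{Geom. Dedicata} 102 (2003). arXiv:math/0304344.

\bibitem{GJP}
P.~Gillibert, J.~Jonu\v sas and M.~Pinsker.
Pseudo-loop conditions.
\emph{Bull. Lond. Math. Soc.} 51 (2019). arXiv:1812.00396.

\bibitem{MNPW}
A.~Mottet, T.~Nagy, M.~Pinsker and M.~Wrona.
Collapsing the bounded width hierarchy for infinite-domain CSPs: when
symmetries are enough.
arXiv:2102.07531.

\bibitem{OlsakWeakest}
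M.~Ol\v s\'ak.
The weakest nontrivial idempotent equations.
\emph{Bull. Lond. Math. Soc.} 49 (2017). arXiv:1609.00531.

\bibitem{OlsakLoop}
M.~Ol\v s\'ak.
Loop conditions.
\emph{Algebra Universalis} 81 (2020). arXiv:1701.00260.

\bibitem{OlsakStrong}
M.~Ol\v s\'ak.
Loop conditions with strongly connected graphs. arXiv:1810.03177.
Published as: Loop conditions for strongly connected digraphs,
\emph{Internat. J. Algebra Comput.} 30 (2020).

\bibitem{Piantadosi}
S.~T. Piantadosi.
Symbolic dynamics on free groups.
\emph{Discrete Contin. Dyn. Syst.} 20 (2008).

\bibitem{Siggers}
M.~H. Siggers.
A strong Mal'cev condition for locally finite varieties omitting the
unary type.
\emph{Algebra Universalis} 64 (2010).

\end{thebibliography}

\end{document}
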